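\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introA}{Theorem \ref{thm:main}}
\newtheorem*{introB}{Theorem \ref{thm:approx}}
\newtheorem*{introC}{Theorem \ref{thm:qc}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\no}{\mathcal{N}}
\newcommand{\teich}{\mathcal{T}}
\newcommand{\systole}{\mathcal{T}^{-}_{\varepsilon}}
\newcommand{\mcg}{\mathrm{MCG}}
\newcommand{\mf}{\mathcal{MF}}
\newcommand{\pmf}{\mathcal{PMF}}
\newcommand{\geo}{\Lambda_{\mathrm{geo},X}}
\newcommand{\dyn}{\Lambda_{\mathrm{dyn}}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

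\title[Non-orientable limit sets via first returns]{The limit set of non-orientable mapping class groups via first returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the limit set of the mapping class group of a closed non-orientable hyperbolic surface is the set of projective measured foliations without one-sided closed leaves.
This theorem of Erlandsson, Gendulphe, Pasquinelli and Souto contains the upper and lower bounds found by Khan.
We treat ergodic and non-ergodic foliations at once, by taking first returns to small intervals at finitely many density points.
We also reprove Khan's theorem that Gendulphe's candidate for a convex core is not quasi-convex, and extend it to every genus $g\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $\no_g$ be the closed non-orientable surface of genus $g\geq 3$.
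The action of $\mcg(\no_g)$ on the Teichm\"uller space $\teich(\no_g)$ looks less like that of a lattice than like that of a Fuchsian group of infinite covolume.
Three results lie behind this comparison.
\begin{itemize}
\item The volume of the moduli space is infinite \cite{Nor,Gen}.
\item The foliations with a one-sided closed leaf form an invariant, open, dense subset $\pmf^-(\no_g)$ of the Thurston boundary, of full measure \cite{Sch,DN}.
\item The region $\systole(\no_g)$ where all one-sided curves have length at least $\varepsilon$ has finite covolume, as a convex core would \cite{Gen}.
\end{itemize}
The limit set should then be the complement $\pmf^+(\no_g)$ of $\pmf^-(\no_g)$.
This is known to be true, and our purpose is to give a simple proof.

\begin{introA}
For $g\geq3$ and every $X\in\teich(\no_g)$, the orbit $\mcg(\no_g)\cdot X$ accumulates in the Thurston boundary exactly on $\pmf^+(\no_g)$.
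For $g\geq4$, this set is also the unique minimal non-empty closed invariant subset of $\pmf(\no_g)$.
\end{introA}

Khan \cite{Kha} proved that the limit set is contained in $\pmf^+(\no_g)$.
In the other direction, he showed that it contains the foliations in $\pmf^+(\no_g)$ whose minimal components are periodic, uniquely ergodic, or ergodic and orientable, as well as some measure on each remaining minimal foliation.
The equality is due to Erlandsson, Gendulphe, Pasquinelli and Souto \cite[Theorems 1.1 and 1.5]{EGPS}, who worked independently of Khan and built on \cite{Gen}.
Its difficult half is the following statement, which was Conjecture 9.1 of \cite{Gen}.

\begin{introB}
Every measured foliation on $\no_g$ without one-sided closed leaves is a limit of two-sided multicurves with rational weights.
\end{introB}

Gendulphe also asked whether $\systole(\no_g)$ is quasi-convex in the Teichm\"uller metric \cite[Question 19.1]{Gen}.
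Khan's negative answer \cite[Theorem 5.2]{Kha} is stated for $g\geq8$ and uses explicit flat surfaces.
We derive it in all genera from the upper bound for the limit set.

\begin{introC}
Let $g\geq3$, and let $\varepsilon>0$ be such that $\systole(\no_g)$ is non-empty.
Then Teichm\"uller segments with both endpoints in $\systole(\no_g)$ can travel arbitrarily far from $\systole(\no_g)$.
\end{introC}

\subsection*{Other proofs, and what we borrow from them}
The only earlier proof of Theorem \ref{thm:approx} that we know is the one in \cite{EGPS}, whose authors point out that most of their work goes into non-ergodic measures.
They construct \emph{uniform} train tracks, whose branches have comparable lengths, and separate the ergodic components into disjoint subtracks.
They then characterize the tracks carrying no two-sided curve, and exclude these by quantifying Scharlemann's openness theorem.

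We keep their overall plan, which is to separate the different asymptotic behaviours of leaves and find a two-sided curve for each.
The separation idea goes back to Lenzhen and Masur \cite{LM}; see also \cite{BCH}.
But we need no uniform tracks, no classification of tracks, and no ergodic decomposition.
We take first returns to a few tiny intervals of equal length, placed at density points, and discard the thin bands.
The intervals then disconnect from each other, however long the bands may be.
A lemma about a single leaf supplies a two-sided curve in each piece.
The use of induced maps of bounded complexity is familiar from Katok's work \cite{Kat}.
Closing up a leaf at its closest returns is also Khan's method, and the stability of one-sided leaves is Scharlemann's observation.

For the upper bound, we replace the case analysis of \cite[Section 4]{Kha} by a comparison of two known relations on the two-holed projective plane: one between intersection numbers \cite{Sch}, and one between lengths \cite{Nor}.
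We prove the halves of them that we need.

\subsection*{Organization of the paper}
Section \ref{sec:background} fixes conventions and collects standard facts.
Theorem \ref{thm:approx} is proved in Section \ref{sec:lower}, and Theorem \ref{thm:main} in Section \ref{sec:upper}.
Section \ref{sec:qc} proves Theorem \ref{thm:qc}, and does not depend on Section \ref{sec:lower}.

\section{Background}
\label{sec:background}

\subsection{Non-orientable surfaces and measured foliations}
We refer to \cite{FLP,PH} for measured foliations and train tracks, and to \cite{PP} for the non-orientable setting.
We identify measured foliations with measured geodesic laminations.
A \emph{two-sided curve} is a simple closed curve which has an annular neighbourhood and bounds neither a disc nor a M\"obius band.

Let $c_1,\dots,c_k$ be disjoint, pairwise non-isotopic two-sided curves, and let $\varphi=\prod T_{c_j}^{n_j}$ be a product of Dehn twists about them.
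For all $u,u'\in\mf(\no_g)$,
\begin{equation}
\label{eq:twist}
\Bigl|\,i(\varphi u,u')-\sum_j|n_j|\,i(u,c_j)\,i(c_j,u')\Bigr|\leq i(u,u')+2\sum_j i(u,c_j)\,i(c_j,u').
\end{equation}
This is Ivanov's inequality \cite[Lemma 4.2]{Iva}, applied in the orientation double cover.

We also use two standard existence statements.
A one-holed torus, and any connected surface with $\chi\leq-2$, contains a filling pair of two-sided curves and admits a pseudo-Anosov map (see, for instance, \cite[Sections 2.1 and 2.2]{EGPS}).

\begin{definition}[Band complex]
A \emph{band complex} $B$ consists of finitely many compact intervals, the \emph{bases}, and finitely many rectangles $[0,w_e]\times[0,1]$ with $w_e>0$, the \emph{bands}.
Each base has a top side and a bottom side.
The two ends of each band are glued isometrically to subintervals of these sides, so that every side is tiled by ends.
The vertical segments of the bands join up into \emph{leaves}, which cross the bases from one side to the other.
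A leaf, and each point on it, is \emph{regular} if the leaf meets no corner of a band.
\end{definition}

All but countably many points of the bases are regular.
Thickening the bases and narrowing the bands slightly turns $B$ into a compact surface, foliated by horizontal \emph{ties}.
This surface depends only on the \emph{combinatorial type} of $B$, that is, on the order of the ends, their pairing, and which bands are flipped.
A simple closed curve in it is \emph{carried} by $B$ if it is transverse to the ties.

View each base as an interval in $\RR$.
Sliding along a band is then the restriction of an isometry of $\RR$.
The \emph{holonomy} of a leaf segment or of a carried curve is the composition of these isometries along it.
It is a translation or a reflection, and a carried curve is one-sided exactly when its holonomy is a reflection.

The next lemma is the usual induction of interval exchanges.

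\begin{lemma}[First returns]
\label{lem:return}
Let $J$ be a union of $k$ disjoint closed intervals of positive length in the bases of $B$.
The first return segments from $J$ to $J$ form a band complex $B_J$, whose number of bands is bounded in terms of $B$ and $k$ alone.
A regular leaf that meets $J$ does so infinitely often in both directions.
\end{lemma}

\begin{proof}
Let $S$ consist of the corners of the bands and the endpoints of $J$.
Cut the two sides of $J$ at each point whose half-leaf meets $S$ no later than its first return to $J$.
Tracing such a half-leaf backwards from its first point in $S$ shows that there are at most $4|S|$ cuts.
The half-leaves leaving one of the remaining open intervals stay parallel until they all return to $J$, which they do by Poincar\'e recurrence.
This pairs the intervals isometrically.
None is paired with itself, since no leaf segment is its own reverse.
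Finally, a regular half-leaf leaving $J$ is a limit of half-leaves from one of these intervals, so it also returns to the closed set $J$.
\end{proof}

The surface of $B_J$ embeds in that of $B$, with ties going into ties.
Disjoint curves carried by $B_J$ are therefore disjoint curves carried by $B$, with the same holonomies.

Now let $\lambda\in\mf(\no_g)$ have no closed leaves.
It is carried, with positive weights $w=(w_e)$, by a train track that lies as close as we like to the geodesic lamination $\lambda$.
The complementary regions of the track have negative \emph{index}, meaning Euler characteristic minus half the number of cusps.
Replacing switches by bases and branches by bands of widths $w_e$ gives a band complex in $\no_g$ with no closed regular leaf.
We call it a \emph{band complex for $\lambda$}.
The foliation defined by a system of weights on the track depends continuously on the weights.

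\begin{lemma}
\label{lem:essential}
Let $c$ be carried by a band complex for $\lambda$.
If the holonomy of $c$ is a non-trivial translation, then $c$ is a two-sided curve.
\end{lemma}

\begin{proof}
The curve has an annular neighbourhood, and curves carried by train tracks never bound discs.
Suppose $c$ bounds a M\"obius band.
Its index is zero, so by additivity of the index it contains no complementary region.
It is therefore fibred by subarcs of ties, and $c$ runs twice along a carried one-sided curve.
The holonomy of $c$ is then the square of a reflection, which is trivial.
\end{proof}

\subsection{Limit sets}
A sequence $X_n\in\teich(\no_g)$ converges to $[\lambda]\in\pmf(\no_g)$ if there are $t_n>0$ with $t_n\ell_{X_n}(c)\to i(\lambda,c)$ for every curve $c$.
In that case $t_n\to0$, and the convergence $t_n\ell_{X_n}\to i(\lambda,\cdot)$ is locally uniform on $\mf(\no_g)$ \cite{Bon}.

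We use the terminology of \cite{Kha}.
For $X\in\teich(\no_g)$, put
\[
\geo=\overline{\mcg(\no_g)\cdot X}\cap\pmf(\no_g).
\]
The union of these sets is the \emph{geometric limit set}.
The \emph{dynamical limit set} $\dyn$ is the smallest non-empty closed invariant subset of $\pmf(\no_g)$, when there is one.

\subsection*{List of notation}
\begin{itemize}
\item[] $\mf^+(\no_g)$, $\pmf^+(\no_g)$: the (projective) foliations with no one-sided closed leaf.
\item[] $\ell_X$: hyperbolic length on $X$.
\item[] $T_c$: a Dehn twist about the two-sided curve $c$.
\item[] $B_J$: the band complex of first returns to $J$.
\end{itemize}

\section{Lower bound for the limit set}
\label{sec:lower}

The lower bound rests on the following theorem.

\begin{theorem}
\label{thm:approx}
Every $\lambda\in\mf^+(\no_g)$ is a limit of two-sided multicurves with rational weights.
\end{theorem}

Before proving it, we show how to get one suitable curve out of one leaf.

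\begin{lemma}[Closing lemma]
\label{lem:closing}
Suppose that a band complex with one base has a regular leaf which is not closed.
Then it carries a simple closed curve whose holonomy is a non-trivial translation.
\end{lemma}

\begin{proof}
Suppose there is no such curve.
Let $(z_n)_{n\in\mathbb Z}$ be the successive points where the leaf crosses the base.
They are distinct, and each crossing is upward or downward.
Let $h_{ij}$ be the holonomy of the leaf segment from $z_i$ to $z_j$, so that $h_{ij}(z_i)=z_j$.

Call a pair $i<j$ a \emph{loop} if the crossings $i$ and $j$ have the same direction, and no $z_n$ with $i<n<j$ lies between $z_i$ and $z_j$.
Its \emph{centre} is $(z_i+z_j)/2$.
A loop closes up across the thickened base to a carried simple curve with holonomy $h_{ij}\neq\mathrm{id}$.
Hence
\begin{equation}
\label{eq:reflection}
h_{ij}\text{ is a reflection for every loop }(i,j).
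\end{equation}

\emph{Step 1: there is a loop.}
Take a closed interval with left endpoint $z_0$.
Consider the crossing $0$, together with the previous and the next crossing of this interval.
Two of these three have the same direction, and they form a loop.

\emph{Step 2: every loop extends to a loop with the same centre.}
Let $(i,j)$ be a loop.
By symmetry we may assume that both crossings are upward and that $z_i<z_j$.
Let $i'$ be the last crossing of $[z_i,z_j]$ before $i$, and $j'$ the first one after $j$.
They exist by Lemma \ref{lem:return}.

If $j'$ were upward, then $(i,j)$, $(j,j')$ and $(i,j')$ would all be loops.
Since $h_{ij'}=h_{jj'}h_{ij}$, this contradicts \eqref{eq:reflection}.
So $j'$ is downward, and for the same reason so is $i'$.
Thus $(i',j')$ is a loop.
Both $h_{ij}$ and $h_{i'j'}=h_{jj'}h_{ij}h_{i'i}$ are reflections, so $h_{i'i}^{-1}h_{jj'}$ is a translation.

The leaf segment from $j$ to $j'$ has its endpoints $z_{j'}<z_j$ on the top side.
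The segment from $i'$ to $i$ has its endpoints $z_i<z_{i'}$ on the bottom side.
Neither meets $[z_i,z_j]$ anywhere else.
Join $z_{j'}$ to $z_i$, and $z_j$ to $z_{i'}$, by disjoint arcs across the thickened base.
This gives a carried simple curve with holonomy $h_{i'i}^{-1}h_{jj'}$, so that translation is trivial.

In other words, a single isometry sends $z_{i'}$ to $z_i$ and $z_j$ to $z_{j'}$.
It is increasing, because $z_{i'}<z_j$ and $z_i<z_{j'}$.
Therefore $z_i-z_{i'}=z_{j'}-z_j$, which says that $(i',j')$ and $(i,j)$ have the same centre.

\emph{Step 3: the contradiction.}
Fix a loop $(i,j)$ with centre $o$.
By Lemma \ref{lem:return}, the leaf comes arbitrarily close to $z_i$ at arbitrarily late times.
It then runs alongside this loop, in one direction or the other.
This gives a loop $(k,l)$ with $j<k$ whose endpoints are exchanged by the reflection $h_{ij}$, so its centre is $o$ as well.

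Let $r$ be the minimum of $|z_n-o|$ over $j\leq n\leq k$.
Apply Step 2 repeatedly to $(i,j)$.
The second index runs through the successive closest approaches to $o$ from time $j$ on, so at some stage it is at distance $r$ from $o$.
The first index then gives an $n\leq i$ with $|z_n-o|=r$.
Arguing backwards in time from $(k,l)$ gives another such $n\geq l$.
We have found three distinct real numbers at distance $r$ from $o$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
It is enough to approximate with real weights.
The closed leaves of $\lambda$ already form a two-sided multicurve, and the rest of $\lambda$ has a band complex disjoint from them.
So we may assume that $\lambda$ has no closed leaves, provided we approximate it by curves carried by a given band complex $B$ for $\lambda$.

Let $I$ be the union of the bases of $B$, let $E$ be the set of bands, and let $w\in\RR^E$ be the vector of widths.
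If a path or closed curve makes $m$ passes through bands, its \emph{frequency} is the vector in $\RR^E$ which counts its passes through each band, divided by $m$.

\emph{Step 1: choosing the intervals.}
For regular $x\in I$, let $f_m^{+}(x)$ and $f_m^-(x)$ be the frequencies of the first $m$ passes of the two half-leaves at $x$.
Moving to the next crossing is an invertible map of $I\times\{\pm\}$, defined almost everywhere, which preserves Lebesgue measure.
The vectors $f_m^\pm(x)$ are forward and backward ergodic averages for this map.
By Birkhoff's theorem they converge almost everywhere to a common limit $f(x)$.
Since the band $e$ has two ends of length $w_e$, we have $\int_I f=w$.

Fix $\delta>0$.
Approximating $f$ by a simple function, we find distinct vectors $v_1,\dots,v_k$ in the essential range of $f$, and numbers $a_j>0$, with
\begin{equation}
\label{eq:simple}
\sum_j a_j=|I|,\qquad \Bigl\|w-\sum_j a_jv_j\Bigr\|<\delta.
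\end{equation}
Choose disjoint open balls $V_j$ centred at the $v_j$, of radius less than $\delta$.
If $M$ is large enough, each of the sets
\[
G_j=\{x\in I\text{ regular}: f^+_m(x),f^-_m(x)\in V_j\text{ for all }m\geq M\}
\]
has positive measure.
Pick Lebesgue density points $x_j\in G_j$ on distinct leaves.
Let $B_n$ be the complex of first returns to $\bigcup_j[x_j,x_j+1/n]$, rescaled so that each of its $k$ bases is a copy of $[0,1]$.
Like $B$, it has no closed regular leaf.
The leaves through the $x_j$ are distinct, regular and not closed, so for large $n$ every band of $B_n$ makes at least $M$ passes through the bands of $B$.

\emph{Step 2: discarding the thin bands.}
By Lemma \ref{lem:return}, we can pass to a subsequence along which the combinatorial type of $B_n$ is constant and the widths of the bands converge.
Call a band \emph{wide} if its limiting width is positive.
The wide bands, with their limiting widths, form a band complex $B_\infty$.
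A curve carried by $B_\infty$ is also carried by $B_n$, and its holonomy in $B_n$ converges to its holonomy in $B_\infty$.

Suppose a wide band has an end on the $j$th base.
Because $x_j$ is a density point, for large $n$ the interior of that end contains a point of $G_j$.
So the frequency of the band, as a path in $B$, lies in $V_j$.
Since the balls are disjoint, both ends of the band lie on the same base.
Thus $B_\infty$ is a disjoint union of $k$ band complexes, each with one base.

\emph{Step 3: one curve in each piece.}
We claim that the $j$th piece carries a simple closed curve $c_j$ whose holonomy in $B_n$ is a non-trivial translation for all large $n$.
Take any regular leaf of the piece.
If it is not closed, Lemma \ref{lem:closing} provides $c_j$, because non-trivial translations form an open set of isometries.

If the leaf is closed, let $c_j$ be the leaf itself, and let $z$ be a point where it crosses the base.
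There is a neighbourhood $U$ of $z$ such that, for all large $n$, the leaves of $B_n$ starting in $U$ follow the bands of $c_j$ once around, avoiding their corners.
The holonomy $h_n$ of $c_j$ in $B_n$ has no fixed point in $U$, since $B_n$ has no closed regular leaf.
So $h_n$ is not the identity.
For large $n$ it is not a reflection either, since its fixed point $(z+h_n(z))/2$ would tend to $z$.
This proves the claim.

Now fix a large $n$.
The curves $c_1,\dots,c_k$ are disjoint and carried by $B$, and they are two-sided by Lemma \ref{lem:essential}.
The frequency of $c_j$ in $B$ is an average of the frequencies of wide bands of the $j$th piece, so it lies in $V_j$.
Let $m_j$ be the number of passes of $c_j$ through bands of $B$.
By \eqref{eq:simple}, the multicurve $\sum_j(a_j/m_j)\,c_j$ has weights within $(1+|I|)\delta$ of $w$.
Letting $\delta\to0$ proves the theorem.
\end{proof}

The usual Dehn twist argument turns this into a statement about limit sets.

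\begin{corollary}
\label{cor:lower}
The set $\pmf^+(\no_g)$ is contained in $\geo$ for every $X$.
If $g\geq4$, it is also contained in every non-empty closed invariant set $Z\subset\pmf(\no_g)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:approx}, it suffices to show that these closed sets contain each two-sided multicurve $c=\sum a_jc_j$.
Given $b_j>0$, let $\varphi_n=\prod T_{c_j}^{\lfloor nb_j\rfloor}$.
By \eqref{eq:twist},
\[
\tfrac1n\,\varphi_n^{\pm1}u\longrightarrow\sum_j b_j\,i(u,c_j)\,c_j\qquad\text{for all }u\in\mf(\no_g).
\]
With $b_j=a_j/\ell_X(c_j)$, we get $\frac1n\ell_{\varphi_nX}(u)=\frac1n\ell_X(\varphi_n^{-1}u)\to i(c,u)$.
Hence $\varphi_nX\to[c]$.

If $g\geq4$, iterate a pseudo-Anosov map on a point of $Z$.
By north--south dynamics, $Z$ contains one of the two invariant foliations of the map, say $[\nu]$, and $\nu$ intersects every curve.
With $b_j=a_j/i(\nu,c_j)$, we get $\varphi_n[\nu]\to[c]$.
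\end{proof}

\section{Upper bound for the limit set}
\label{sec:upper}

The upper bound holds because a one-sided leaf can appear in a limit only by being pinched.
This formulation is taken from \cite[Section 4]{Kha}.

\begin{proposition}
\label{prop:pinch}
Suppose that $X_n\in\teich(\no_g)$ converges to $[\lambda]$, and that $p$ is a one-sided closed leaf of $\lambda$.
Then $\ell_{X_n}(p)\to0$.
\end{proposition}

\begin{proof}
Fix a hyperbolic metric, extend $p$ to a geodesic pants decomposition, and cut along all its curves except $p$.
The piece containing $p$ is a two-holed projective plane.
We regard its boundary components $a$ and $b$ as closed geodesics in $\no_g$; they may coincide, or cover one-sided geodesics twice.
The piece contains a second one-sided simple geodesic $q$, which meets $p$ once.
Cutting it along $p\cup q$ leaves two annuli, each running once along $p$ and once along $q$.
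In particular, $a$ and $b$ are homotopic to $pq$ and $pq^{-1}$.

Let $s>0$ be the weight of $p$ in $\lambda$.
A leaf of $\lambda$ that crosses $a$ into the adjacent annulus moves away from $a$ until it leaves through the other boundary component.
It cannot meet $p$, so it leaves through $q\setminus p$.
Distinct entry points give distinct exit points, and the transverse measure is preserved.
The same holds for $b$.
Counting also the point $p\cap q$, we obtain
\begin{equation}
\label{eq:intersection}
i(\lambda,q)\geq s+\max\{i(\lambda,a),i(\lambda,b)\}.
\end{equation}
Put $L_n=\max\{\ell_{X_n}(a),\ell_{X_n}(b)\}$.
Since $t_n\ell_{X_n}\to i(\lambda,\cdot)$ with $t_n\to0$, inequality \eqref{eq:intersection} gives $\ell_{X_n}(q)-L_n\to\infty$.

On $X_n$, a closed geodesic of length $\ell$ is represented by a real $2\times2$ matrix with determinant $-1$ and trace $\pm2\sinh(\ell/2)$ if it reverses orientation.
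Otherwise the determinant is $1$ and the trace is $\pm2\cosh(\ell/2)$.
Let $P$ and $Q$ represent $p$ and $q$, based at $p\cap q$.
The Cayley--Hamilton theorem gives $Q-Q^{-1}=(\tr Q)\,\mathrm{Id}$, so $\tr P\,\tr Q=\tr PQ-\tr PQ^{-1}$.
Therefore
\[
\sinh\frac{\ell_{X_n}(p)}{2}\leq\frac{\cosh(L_n/2)}{\sinh(\ell_{X_n}(q)/2)}\longrightarrow0.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:main}
For $g\geq3$ and every $X\in\teich(\no_g)$, we have $\geo=\pmf^+(\no_g)$.
For $g\geq4$, we also have $\dyn=\pmf^+(\no_g)$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:pinch}, the closure of $\systole(\no_g)$ misses $\pmf^-(\no_g)$ for every $\varepsilon>0$.
The orbit of $X$ lies in $\systole(\no_g)$ for small $\varepsilon$, so $\geo\subset\pmf^+(\no_g)$.
Corollary \ref{cor:lower} gives equality.
In particular $\pmf^+(\no_g)$ is closed.
It is also non-empty and invariant, so the second statement follows from Corollary \ref{cor:lower} too.
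\end{proof}

Combined with \cite[Theorem II]{DN}, this shows that the complement of the limit set is open, dense and of full measure.

\section{Failure of quasi-convexity for \texorpdfstring{$\systole$}{the one-sided thick part}}
\label{sec:qc}

Let $d$ denote the Teichm\"uller distance.
We show that geodesics between points of a single orbit already leave every bounded neighbourhood of $\systole(\no_g)$.

\begin{theorem}
\label{thm:qc}
Let $g\geq3$, $\varepsilon>0$ and $X\in\systole(\no_g)$.
There are Teichm\"uller segments with endpoints in $\mcg(\no_g)\cdot X\subset\systole(\no_g)$, and points $Y_n$ on them, such that $d(Y_n,\systole(\no_g))\to\infty$.
\end{theorem}

\begin{remark}
For even $g$, the set $\systole(\no_g)$ is never empty, since one can pinch a two-sided curve with orientable complement.
For odd $g$, every pants decomposition contains a one-sided curve, so the set is empty for large $\varepsilon$ by the equivariant Bers theorem \cite{BS}.
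The assumption that it is non-empty therefore cannot be dropped.
\end{remark}

For $u\in\mf(\no_g)$ and $Y\in\teich(\no_g)$, let $|u|_Y^2$ be half the extremal length of the lift of $u$ to the orientation double cover of $Y$.
By uniqueness in Teichm\"uller's theorem, the geodesic between two such covers and its two foliations are invariant under the deck involution.
So the following classical facts \cite{HM,Ker,Wol} descend to $\no_g$.
\begin{enumerate}
\item[(a)] The function $|\cdot|_Y$ is continuous, homogeneous of degree one, and positive away from $0$.
Moreover $\ell_Y(u)\leq C_g|u|_Y$, with $C_g$ depending only on $g$.
\item[(b)] We have $|u|_{Y'}\leq e^{d(Y,Y')}|u|_Y$ and $\ell_{Y'}(u)\leq e^{2d(Y,Y')}\ell_Y(u)$.
\item[(c)] A Teichm\"uller segment $[A,A']$ determines foliations $v$ and $h$, up to scale, such that every point $Y$ on it satisfies
\[
|v|_Y=e^{d(A,Y)}|v|_A,\qquad |h|_Y=e^{d(A',Y)}|h|_{A'},\qquad |v|_Y\,|h|_Y=i(v,h).
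\]
Here $v/|v|_Y$ and $h/|h|_Y$ are the two foliations of a unit area quadratic differential on $Y$.
\item[(d)] The two foliations of a unit area quadratic differential depend continuously on it, and every curve intersects at least one of them.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:qc}]
Choose a one-sided curve $p$, with orientable complement if $g=3$.
Choose two-sided curves $\alpha$ and $\beta$ which fill $\no_g\setminus p$.
The complement of $\alpha\cup\beta$ consists of discs and a M\"obius band with core $p$.
So the only foliations having zero intersection with both $\alpha$ and $\beta$ are the multiples of $p$.

Consider the segment from $A_n=T_\alpha^nX$ to $A_n'=T_\beta^nX$.
Let $d_n$ be its length, and let $v_n,h_n$ be its foliations.
We write $|\cdot|$ for $|\cdot|_X$, and scale so that $|v_n|=|h_n|=1$.
The constants $C$ below do not depend on $n$.

\emph{Step 1: $v_n\to\alpha/|\alpha|$ and $h_n\to\beta/|\beta|$.}
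By compactness of $\pmf(\no_g)$, the quantity $|u|$ is comparable to the total intersection of $u$ with any fixed finite filling set of curves.
So \eqref{eq:twist} gives $|T_\beta^{-n}u|\leq Cn|u|$ for all $u$.
Next, apply (b) to the curve $T_\alpha^n\beta$, and then use \eqref{eq:twist} twice.
For large $n$ we get
\[
e^{d_n}\geq\frac{|T_\beta^{-n}T_\alpha^n\beta|}{|\beta|}\geq\frac{i(T_\beta^{-n}T_\alpha^n\beta,\alpha)}{C}\geq\frac{n^2}{2C}.
\]
Put $u_n=T_\alpha^{-n}v_n$.
These two estimates and (c) give
\[
|u_n|=|v_n|_{A_n}=e^{-d_n}|v_n|_{A'_n}=e^{-d_n}|T_\beta^{-n}v_n|\longrightarrow0.
\]
Applying \eqref{eq:twist} to $v_n=T_\alpha^nu_n$, we see that $i(v_n,c)-n\,i(u_n,\alpha)\,i(\alpha,c)\to0$ for every curve $c$.
So every limit point of $v_n$ is a multiple of $\alpha$, and $v_n\to\alpha/|\alpha|$.
Symmetrically, $|h_n|_{A_n'}\to0$ and $h_n\to\beta/|\beta|$.
In particular, $\kappa_n=i(v_n,h_n)$ has a finite positive limit.

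\emph{Step 2: a point where $p$ is short.}
We have $|v_n|_{A_n}\to0$, while $|v_n|_{A'_n}=\kappa_n/|h_n|_{A'_n}\to\infty$.
So for large $n$ the segment contains a point $Y_n$ with $|v_n|_{Y_n}=1$, and hence $|h_n|_{Y_n}=\kappa_n$.

Suppose a subsequence of $Y_n$ converged in $\teich(\no_g)$.
The quadratic differentials in (c) would then subconverge to one whose foliations are multiples of $\alpha$ and $\beta$.
Both miss $p$, contradicting (d).

Every limit point of $Y_n$ is therefore some $[\eta]\in\pmf(\no_g)$.
By (a), the lengths $\ell_{Y_n}(v_n)$ and $\ell_{Y_n}(h_n)$ are bounded, so $i(\eta,\alpha)=i(\eta,\beta)=0$.
Thus $Y_n\to[p]$, and Proposition \ref{prop:pinch} gives $\ell_{Y_n}(p)\to0$.
Finally, by (b),
\[
d\bigl(Y_n,\systole(\no_g)\bigr)\geq\frac12\log\frac{\varepsilon}{\ell_{Y_n}(p)}\longrightarrow\infty.\qedhere
\]
\end{proof}

\end{document}
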